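# Blow-ups that cannot be deformed to their complex conjugates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kharlamov and Kulikov found, in each dimension ≥ 2, a compact complex manifold that is not deformation equivalent to its conjugate. We prove that every projective manifold of dimension ≥ 3, and every compact complex manifold of dimension ≥ 4, has a blow-up with this property. In dimension ≥ 4 the blow-up can be chosen so that no automorphism of its real cohomology algebra reverses the canonical class. The bound 3 for the first property and the bound 4 for the second are optimal. In particular, some rational threefolds cannot be deformed to real ones, even through non-Kähler manifolds.

## 1. Introduction

A variety given by real equations is isomorphic to its complex conjugate. Real algebraic geometry therefore meets only those deformation classes that are invariant under conjugation. We ask how widespread the other classes are.

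Manifolds are compact and connected, apart from bases and total spaces of families. A *family* is a proper holomorphic submersion over a disc, and *deformation equivalence* is generated by being fibres of one family. The fibres need not be Kähler. For $X=(X,J)$ we put $\bar X=(X,-J)$. A *blow-up* is a finite composition of blow-ups with smooth centres.

Kharlamov and Kulikov [KK, Theorem 1.1] proved that in each dimension ≥ 2 some $X$ is not deformation equivalent to $\bar X$. Further examples are due to Catanese [C] and to Bauer, Catanese and Grunewald [BCG]. These constructions start from ball quotients or quotients of products of curves, and use the rigidity imposed by a large fundamental group. *Does the phenomenon restrict the birational type at all?* From dimension three on, it does not.

**Theorem 1.1.** *Let $M$ be a compact complex manifold of dimension $n\ge3$. If $n=3$, assume that $M$ is Moishezon (for example, projective). Then $M$ has a blow-up $X$ that is not deformation equivalent to $\bar X$. Consequently no manifold deformation equivalent to $X$ has a real structure, or any antiholomorphic automorphism.*

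The stronger property in [KK, Corollary 3.13] extends as well.

**Theorem 1.2.** *For $n\ge4$ one can choose $X$ so that $X\to M$ is an isomorphism over the complement of a finite set and no automorphism of the graded algebra $H^*(X;\mathbb R)$ sends $c_1(X)$ to $-c_1(X)$.*

Theorem 1.1 is false for $n=2$, since any blow-up of $\mathbb P^2$ deforms to a blow-up at distinct real points. Theorem 1.2 is false for $M=\mathbb P^3$ (Section 5). So in dimension three topology does not suffice, and we must follow $X$ through arbitrary complex deformations. We equip $X$ with twelve pencils whose differentials form a non-real configuration. Blowing up many curves makes the Hodge index theorem so restrictive that the pencils cannot acquire base points in a smooth limit.

Several ingredients have precedents.

- Recording extra data in a cohomology ring by blowing up is Voisin's method [V]. Charles [Ch] applied it to conjugates under $\operatorname{Aut}(\mathbb C)$. Schreieder [S] obtained non-homeomorphic conjugates in each birational class of dimension ≥ 10; these cannot be complex conjugates, which are always diffeomorphic.
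- Exceptional divisors are studied as low-rank points of the cubic form in [CT]. The Hodge index restriction on classes of surfaces is used in [Wi].
- Our configuration is a Dowling geometry [D] containing the Ceva configuration of [KK]. Configurations separate conjugate irreducible components of moduli spaces in [EV].
- The lemma in the Appendix belongs to the theory of limits of Moishezon manifolds [P1, P2, L], and we claim no novelty for it.

**Remark.** Theorem 1.1 is not proved here for threefolds that are not Moishezon. Our construction in dimension three needs many curves, and such a threefold may have none.

## 2. Principal examples

In Sections 2 and 3, $\dim M=3$. A Moishezon manifold has a projective blow-up, so we assume $M$ projective.

**The pencils.** Take general sections $s_0,\dots,s_3$ of a very ample bundle on $M$. Put $x_i=s_i/s_0$ and $\zeta=e^{2\pi i/3}$. Denote by $f_1,\dots,f_{12}$ the functions

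$$x_1,\ x_2,\ x_3,\quad u_k=x_1-\zeta^kx_2,\quad v_k=x_2-\zeta^kx_3,\quad w_k=x_1-\zeta^kx_3\qquad(k\in\mathbb Z/3).\tag{1}$$

Let $Y\to M$ be a blow-up on which all the $f_j$ become morphisms to $\mathbb P^1$, and let $F_j$ be the fibre class of $f_j$. It is nef and nonzero, and $F_j^2=0$.

A general fibre is birational to a smooth hyperplane section of $M$. By the Lefschetz theorem it is connected, its first Betti number is $b_1(M)$, and no nonzero holomorphic 2-form on $Y$ restricts to zero on it.

**The curves.** Let $V\subset H^2(Y;\mathbb R)$ be the span of the divisor classes. Its dimension $\rho$ is at least 2. Fix a very ample class $A$, and let $T$ be the orthogonal complement of $V$ for the form $A\cdot y\cdot y'$. By the Hodge index and hard Lefschetz theorems:

- $H^2(Y;\mathbb R)=V\oplus T$ is a decomposition of rational Hodge structures;
- $T$ contains no nonzero rational $(1,1)$-class;
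- $T$ is orthogonal to all algebraic 1-cycles.

Call a hyperplane $V'\subset V$ *bad* if $t\cdot V'=0$ in $H^4(Y;\mathbb R)$ for some nonzero $t\in H^2(Y;\mathbb R)$. There are finitely many bad hyperplanes. Indeed, $A\notin V'$, so $V'=\ker\lambda$ with $\lambda(A)=1$. If $L_D$ denotes multiplication by $D$, then $\lambda(D)$ is an eigenvalue of $L_A^{-1}L_D$ for every $D\in V$.

Choose inductively a set $\mathcal D$ of very ample classes with three properties: their rays are dense in the ample cone; any $\rho$ of them are linearly independent; and none of the hyperplanes $\{y\in V:y\cdot A\cdot D=0\}$, $D\in\mathcal D$, is bad.

Take distinct $D_1,\dots,D_s\in\mathcal D$ with $s\ge\rho+1$, and distinct integers $N_1,\dots,N_s\ge3$. Take disjoint smooth connected curves $C_i\subset Y$, divided into $s$ groups. The $a$-th group consists of $N_a$ curves of the same genus and the same class, a positive multiple of $A\cdot D_a$. We require $n_i=\deg N_{C_i/Y}>0$. General complete intersections of members of $|A|$ and $|D_a|$ qualify, with $n_i=A\cdot D_a\cdot(A+D_a)$.

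We call the blow-up $X$ of $Y$ along such curves *admissible*. Let $E_i$ be its exceptional classes and $W$ their span, so that $H^2(X;\mathbb R)=V\oplus T\oplus W$. We regard $C_i$ as a linear form on this space vanishing on $T\oplus W$.

Put $q_x(u)=x\cdot u^2$. For $x=y+\sum a_iE_i$ and $y,z\in H^2(Y;\mathbb R)$,

$$q_x\Big(z+\sum b_iE_i\Big)=y\cdot z^2+\sum_i\big(d_ib_i^2-2a_ib_i\,(z\cdot C_i)\big),\qquad d_i=-y\cdot C_i-n_ia_i.\tag{2}$$

The *Hodge circle* of a Moishezon manifold acts on $H^{p,q}$ by $e^{i(p-q)\theta}$. This action preserves the real cohomology ring and the orientation class. It fixes pointwise any real line that it preserves.

**Lemma 2.1.** *Let $X$ be admissible, and let $R\subset\mathbb P(H^2(X;\mathbb R))$ be defined by $\operatorname{rk}q_x\le2$ and $x^3\ne0$. The isolated points of $R$ that are rational are exactly the $[E_i]$.*

*Proof.* By (2), $[E_i]\in R$. Let $[x]\in R$, in the notation of (2). At most two of the $d_i$ are nonzero.

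Suppose that $i$ and $j$ lie in different groups, $d_i=d_j=0$ and $a_ia_j\ne0$. Then $q_x$ is nondegenerate on the span of $E_i$, $E_j$ and two vectors of $V$ dual to $C_i,C_j$. This is impossible. Hence every group, with at most one exception, contains an index with $d_i=a_i=0$, and so with $y\cdot C_i=0$. As $s-1\ge\rho$, we get $y\in T$.

Now $d_i=-n_ia_i$. Let $k$ be the number of nonzero $a_i$. Completing squares gives $\operatorname{rk}q_x=k+\operatorname{rk}Q$, where

$$Q(z)=y\cdot z^2+\sum_i\frac{a_i}{n_i}(z\cdot C_i)^2,\qquad z\in H^2(Y;\mathbb R).$$

The term $y\cdot z^2$ vanishes for $z\in V$.

If $k=2$, then $Q=0$. Restricting to $V$ shows that the two indices lie in one group and have opposite $a_i$. Also $y^3=Q(y)=0$. Then $x^3=0$, which is excluded.

If $k=1$ and $a_i\ne0$, then $Q$ has rank at most one and vanishes on $V'=V\cap\ker C_i$. So $V'$ lies in the radical of $Q$, which means $y\cdot V'=0$. Since $V'$ is not bad, $y=0$.

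Thus $R\subset\mathbb P(T)\cup\{[E_i]\}$, and the $[E_i]$ are isolated. A rational point of $R\cap\mathbb P(T)$ is moved by the Hodge circle, so it is not isolated. ∎

**Lemma 2.2.** *Let $\varphi$ be an automorphism of $H^2(X;\mathbb Q)$ preserving the cubic form up to sign. Then $\varphi$ permutes the lines $\mathbb QE_i$ within each group. Moreover, there is $\lambda\neq0$ such that $\varphi(D)\in\lambda D+T+W$ for all $D\in V$.*

*Proof.* By Lemma 2.1, $\varphi$ permutes the lines $\mathbb QE_i$. View $q_{E_i}$ as a map to the dual space. By (2), the forms in its image that vanish on $W$ make up the line $\mathbb RC_i$. So $\varphi$ permutes these $s$ lines compatibly. Since the $N_a$ are distinct, it preserves each of them.

These are at least $\rho+1$ lines in general position in the $\rho$-dimensional annihilator of $T\oplus W$. Hence $\varphi$ acts on that annihilator by a scalar. ∎

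This already settles the irregular case.

**Proposition 2.3.** *If $b_1(M)>0$, some admissible $X$ has no orientation-reversing homeomorphism. In particular, $X$ is not deformation equivalent to $\bar X$.*

*Proof.* Each line $\ell\subset H^1(Y;\mathbb Z)\otimes\mathbb F_3$ defines a connected unramified triple cover $Y_\ell\to Y$. Assign a line to each group, taking $s$ large enough that every line is used.

For the $a$-th group, take general complete intersections in $Y_\ell$ of fixed very ample multiples of the pull-backs of $A$ and $D_a$. They embed in $Y$, because the pairs of distinct points with the same image form a threefold, while passing through such a pair imposes four conditions. Their images $C_i$ define an admissible $X$. By the Lefschetz theorem, $\ell$ is the kernel of restriction from $H^1(Y;\mathbb Z)\otimes\mathbb F_3$ to $H^1(C_i;\mathbb F_3)$.

Work in the ring $H^*(X;\mathbb Z)/\text{torsion}$. By the blow-up formula, for $\alpha$ of degree one the product $\alpha E_i$ is divisible by 3 exactly when $\alpha\bmod3$ lies in $\ell$. A homeomorphism $h$ sends $E_i$ to $\pm E_{i'}$ with $i'$ in the same group, by Lemma 2.2. So $h^*$ preserves every line $\ell$, and acts as $\pm1$ on $H^1\otimes\mathbb F_3$.

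The integral skew form

$$\Omega(\alpha,\beta)=\int_X\alpha\beta\sum E_i^2=-\sum\int_{C_i}\alpha\beta$$

is nonzero by the Hodge–Riemann relations, and $h^*$ multiplies it by $\deg h$. Divide $\Omega$ by the largest possible power of 3 and reduce modulo 3. We get $\deg h\equiv1\pmod 3$, so $\deg h=1$.

Deformations preserve the complex orientation, while $X$ and $\bar X$ have opposite orientations. ∎

When $b_1(M)=0$ we choose the curves differently.

**Lemma 2.4.** *Given ample classes $A_1,\dots,A_r$ on $Y$, there is an admissible $X$ with the following property. Let $x\in H^2(X;\mathbb R)$ have $V$-component $y\ne0$, and suppose that $q_x$ has at most one positive square on $V\oplus W$. Then $y\cdot A\cdot A_l>0$ for all $l$.*

*Proof.* Fix a norm on $V$. Let $S$ be the compact set of unit vectors $y$ with $y\cdot A\cdot A_l\le0$ for some $l$.

For $y\in S$, the nonzero linear form $D\mapsto y\cdot A\cdot D$ is nonpositive at an interior point of the ample cone. So it is negative on two distinct classes $D',D''\in\mathcal D$. Put $n(D)=A\cdot D\cdot(A+D)$. For large $N$ the quadratic form

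$$z\longmapsto y\cdot z^2-4N\sum_{D\in\{D',D''\}}\frac{y\cdot A\cdot D}{n(D)^2}\,(z\cdot A\cdot D)^2\tag{3}$$

is positive definite on some plane in $V$. The same $D',D'',N$ work in a neighbourhood of $y$.

Cover $S$ by finitely many such neighbourhoods. Choose an admissible $X$, using complete intersections, which for each of the resulting triples $(D',D'',N)$ has at least $N$ curves of each class $A\cdot D'$ and $A\cdot D''$.

Suppose that $x$ has $V$-component $y\in S$. Let $I$ consist of $N$ indices from each of the two corresponding groups. For $z\in V$ put

$$\tilde z=z-\sum_{i\in I}\frac{2\,z\cdot C_i}{n_i}E_i .$$

On substituting $\tilde z$ in (2), the terms containing $a_i$ cancel, and the $T$-component of $x$ contributes nothing. What remains is (3). So $q_x$ has two positive squares on $V\oplus W$. Rescaling $x$ by positive numbers gives the lemma. ∎

## 3. Deformations of the principal examples

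Assume $b_1(M)=0$. Fix $X$ as in Lemma 2.4 for the ample classes $A$ and $m_jF_j+A$, where $m_j=F_j\cdot A^2>0$ and $1\le j\le12$.

A *marked* threefold is a complex threefold $Z$ with a ring isomorphism $H^*(Z;\mathbb Z)\cong H^*(X;\mathbb Z)$ respecting degrees and complex orientations. Markings are transported along families.

**Lemma 3.1.** *If $x\in H^2(X;\mathbb Q)$ and $x\cdot F_j=0$, then $x\in V$.*

*Proof.* Such classes form a Hodge substructure. A holomorphic 2-form $\sigma$ in its complexification has $\int_{F_j}\sigma\wedge\bar\sigma=0$. It therefore vanishes on a general fibre, and so is zero. Hence $x=y+\sum a_iE_i$ with $y\in V$. Finally, $0=x\cdot F_j\cdot E_i=-a_i\,F_j\cdot C_i$, and $F_j\cdot C_i>0$. ∎

**Lemma 3.2.** *On a marked Moishezon threefold $Z$, all classes in $V\oplus W$ have type $(1,1)$.*

*Proof.* The Hodge circle of $Z$ preserves $R$, so it fixes each $E_i$. It then fixes each form $C_i$, by the description of $\mathbb RC_i$ in the proof of Lemma 2.2. These forms span the annihilator of $T\oplus W$, which contains the form $u\mapsto u\cdot D^2$ for every $D\in V$. So $D^2$ is fixed.

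If $D$ is ample on $Y$, then $q_D$ is nondegenerate, by (2) and hard Lefschetz. Squaring is therefore injective near $D$, and $D$ is fixed. Ample classes span $V$. ∎

The next lemma is the key step.

**Lemma 3.3.** *Let $Z$ be a marked Moishezon threefold, and let $\sum k_rB_r$ be an effective divisor of class $F=F_j$, with prime components $B_r$. Then $F$ is numerically trivial on a resolution $\tilde B_r$ of each $B_r$.*

*Proof.* The smooth Moishezon surface $\tilde B_r$ is projective. By Lemma 3.2 and the Hodge index theorem on $\tilde B_r$, the form $q_{B_r}$ has at most one positive square on $V\oplus W$.

Let $y_r$ be the $V$-component of $[B_r]$, and put $m=m_j$. By Lemma 2.4, either $y_r=0$ or

$$y_r\cdot A^2>0\quad\text{and}\quad m\,(y_r\cdot A\cdot F)>-y_r\cdot A^2 .$$

From $\sum k_ry_r=F$ we get $y_r\cdot A^2\le m$. Thus the integer $B_r\cdot A\cdot F=y_r\cdot A\cdot F$ exceeds $-1$. The sum of these integers with weights $k_r$ is $A\cdot F^2=0$, so they all vanish.

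Suppose $y_r\ne0$. On $\tilde B_r$ we then have $A^2>0$ and $A\cdot F=F^2=0$. By the Hodge index theorem, $F$ is numerically trivial on $\tilde B_r$. In particular $[B_r]\cdot F=0$ in $H^4(Z;\mathbb Q)$, and Lemma 3.1 gives $[B_r]\in V$.

It follows that the class of $\sum_{y_r=0}k_rB_r$ lies in $V$. Its $V$-component is zero, so the class is zero. A nonzero effective divisor on a Moishezon manifold has nonzero real class, as one sees on a projective modification. Hence no $y_r$ vanishes. ∎

Call a marked threefold $Z$ *good* if for each $j$ it has a holomorphic map $g_j:Z\to\mathbb P^1$ with connected fibres of class $F_j$, whose smooth fibres have $b_1=0$. The threefold $X$ is good.

A good $Z$ is Moishezon, because $(g_1,g_2,g_3)$ has degree $F_1F_2F_3>0$. Since $b_1(Z)=0$, it has $H^1(Z,\mathcal O)=0$. So $g_j^*\mathcal O(1)$ is the only line bundle of class $F_j$, and its space of sections has dimension 2.

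**Proposition 3.4.** *If one fibre of a family $\pi:\mathcal Z\to\Delta$ of marked threefolds is good, then all fibres are good. Locally on $\Delta$ the maps $g_j$ can be chosen holomorphic in $t$.*

*Proof.* Let $U\subset\Delta$ be the set of $t$ for which $Z_t$ is good.

*The set $U$ is open.* Let $Z$ be a good fibre and $g=g_j$. We have $g_*\mathcal O=\mathcal O$, and $R^1g_*\mathcal O$ is a torsion sheaf. By the Leray sequence and $H^1(Z,\mathcal O)=0$, this sheaf has no sections, so it is zero. Therefore

$$H^1(Z,g^*T_{\mathbb P^1})=H^1(\mathbb P^1,\mathcal O(2))=0.$$

By Kodaira's theorem [Kod], a compact submanifold whose normal bundle has $H^1=0$ extends to every small deformation of the ambient manifold. Applied to the graph of $g$ in $Z\times\mathbb P^1$, this extends $g$ to the nearby fibres of $\pi$. Smooth fibres of $g$ keep their diffeomorphism type, so the nearby threefolds are good. This also proves the last assertion.

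*The line bundles extend.* The obstruction to representing $F_j$ by a line bundle on $\mathcal Z$ is a section of the coherent sheaf $R^2\pi_*\mathcal O$. It vanishes on $U$, hence off a discrete set. Enlarging this set, we also have $H^1(Z_t,\mathcal O)=0$ off it.

Over the complement, which is Stein and connected, $F_j$ is the class of a line bundle. This bundle has sections on an open set of fibres, hence on all of them by Grauert's semicontinuity theorem. Lemma A of the Appendix removes the remaining obstructions. We obtain line bundles $\mathcal L_j$ of class $F_j$ on $\mathcal Z$.

The inequality $h^0(Z_t,(\mathcal L_1\otimes\mathcal L_2\otimes\mathcal L_3)^k)\ge(k+1)^3$ holds on $U$, and hence on $\Delta$. So all fibres are Moishezon.

*The set $U$ is closed.* The sheaf $\pi_*\mathcal L_j$ is free of rank 2. A basis restricts to independent sections on each fibre, since a section vanishing on $Z_{t_0}$ is divisible by $t-t_0$. This gives a pencil on each fibre, which over $U$ defines $g_j$.

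Let $t_0\in\overline U$. The members of the pencil on $Z_{t_0}$ are limits of connected divisors, so they are connected. Take a member $D$ not contained in the base locus, and another member $D'$.

If a component $B$ of $D$ is not contained in $D'$, then $D'$ cuts an effective divisor on $\tilde B$. This divisor is numerically trivial by Lemma 3.3, so $B\cap D'=\varnothing$. Thus each component of $D$ either lies in $D'$ or misses it. By connectedness, $D\cap D'=\varnothing$.

The pencil is therefore free on $Z_{t_0}$ and on nearby fibres. Its smooth members deform to smooth members over $U$, so they have $b_1=0$. Hence $t_0\in U$. ∎

**An invariant.** Let $Z$ be good. The number $F_iF_jF_k$ is the degree of $(g_i,g_j,g_k)$, so it vanishes exactly when $dg_i\wedge dg_j\wedge dg_k\equiv0$. The same holds for the $f_j$ on $X$.

Hence, for $z$ in a dense Zariski open subset of $Z$, the differentials define twelve points of $\mathbb P(T_z^*Z)$ with the same collinear triples as the linear forms (1). In particular these points are distinct. Let $e_1,e_2,e_3$ represent the first three. The points corresponding to $u_k,v_k,w_k$ are

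$$e_1-\alpha_ke_2,\qquad e_2-\beta_ke_3,\qquad e_1-\delta_ke_3,$$

with nonzero coefficients.

The relation $u_k+\zeta^kv_l=w_{k+l}$ forces $\alpha_k\beta_l=\delta_{k+l}$. Therefore $\alpha_{k+1}/\alpha_k=\beta_1/\beta_0$ for all $k\in\mathbb Z/3$. Since $\alpha_1\ne\alpha_0$, we get

$$\varepsilon=\alpha_1/\alpha_0\in\{\zeta,\bar\zeta\}.$$

This number does not depend on the scaling of the $e_i$. It is continuous in $z$, hence constant. By Proposition 3.4 it is also constant in families. For the maps $f_j$ on $X$ it equals $\zeta$.

**Proposition 3.5.** *$X$ is not deformation equivalent to $\bar X$.*

*Proof.* Otherwise $\bar X$ is good for some marking, with maps $g_j$ of invariant $\zeta$. The conjugate maps $\bar g_j:X\to\mathbb P^1$ are holomorphic and have invariant $\bar\zeta$.

Their fibre classes are $F_j'=\varphi(F_j)$, where $-\varphi$ is the automorphism of $H^2(X;\mathbb Q)$ given by the marking. Since $F_j'$ is algebraic, Lemma 2.2 gives $F_j'=\lambda F_j+\sum a_iE_i$. From

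$$0=(F_j')^2\cdot A=-\sum a_i^2\,A\cdot C_i$$

we get $F_j'=\lambda F_j$, and so $F_j\cdot F_j'=0$.

Thus $(f_j,\bar g_j):X\to\mathbb P^1\times\mathbb P^1$ is not surjective, and $df_j$ and $d\bar g_j$ are proportional. The two configurations coincide, which gives $\zeta=\bar\zeta$, a contradiction. ∎

Propositions 2.3 and 3.5 prove Theorem 1.1 for $n=3$. Its last sentence follows in every dimension: if $X$ deforms to $X'\cong\bar X'$, then it deforms to $\bar X$.

## 4. Higher-dimensional examples

Here $n\ge4$, the manifold $M$ is arbitrary, and cohomology has real coefficients.

**A signature.** Let $I_1,I_2,I_3$ be the standard basis of $\mathfrak{su}(2)$ acting on $\mathbb C^2=\mathbb R^4$, with $I_k^2=-1$ and $I_1I_2=I_3$. Put $\eta_k(u,v)=\langle I_ku,v\rangle$. These skew forms are invariant under multiplication by $i$.

For a triple $B=(B_1,B_2,B_3)$ of skew forms on a real space $H$, let $\tau(B)$ be the signature of the symmetric form $\sum B_k\otimes\eta_k$ on $H\otimes\mathbb R^4$. It has the following properties.

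- It is additive in orthogonal sums, $\tau(-B)=-\tau(B)$, and $|\tau(B)|\le4\dim H$.
- It vanishes if the $B_k$ are multiples of one form, since a skew form is isomorphic to its negative.
- $\tau(\eta)=-8$. Indeed, the $I_k\otimes I_k$ are commuting traceless involutions with product 1. Their sum has eigenvalues $3$ and $-1$, with multiplicities $4$ and $12$.

For an $n$-fold $Y$ and a triple $P$ of classes in $H^{2n-6}(Y)$, write $\tau(Y,P)$ for the invariant of the forms $\int_Y\alpha\beta P_k$ on $H^3(Y)$.

**Lemma 4.1.** *There is a blow-up $G\to\mathbb P^n$, with all centres over one point, such that:*

*(i) the components of the exceptional divisor are smooth, and $c_1(G)$ is numerically trivial on none of them;*

*(ii) $\tau(G,P)\ne0$ for some homogeneous polynomials $P_1,P_2,P_3$ of degree $n-3$ in the classes of these components.*

*Proof.* Blow up a point. Map the abelian surface $(\mathbb C/\mathbb Z[i])^2$ birationally onto a surface in the exceptional $\mathbb P^{n-1}$. By Hironaka's embedded resolution, after further blow-ups the exceptional divisor has simple normal crossings, and the strict transform $S$ is smooth and has normal crossings with it.

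The abelian surface has Picard number $4=h^{1,1}$. So every $i$-invariant skew form on $H^1(S)\cong\mathbb C^2$ is a linear combination of the forms $\int_{\Gamma_l}ab$, for suitable general very ample curves $\Gamma_1,\dots,\Gamma_4\subset S$.

Blow up these curves in turn. This preserves $S$ and the normal crossings, and the new divisors cut the $\Gamma_l$ on $S$. We obtain $G'$, and classes $D_k$ in the span of its exceptional divisors, with $\int_SabD_k=\eta_k(a,b)$.

Let $G''$ be the blow-up of $G'$ along $S$, with exceptional divisor $E$. Put $P_k=D_kE^{n-4}$. The sum $H^3(G'')=H^3(G')\oplus H^1(S)$ is orthogonal for the three forms, because classes of degree 6 vanish on $S$. On $H^1(S)$ the forms are

$$\int_EabD_kE^{n-3}=(-1)^{n-3}\eta_k(a,b).$$

If $n\ge5$, the forms vanish on $H^3(G')$, and $\tau(G'',P)=\pm8$. If $n=4$, then $\tau(G'',P)=\tau(G',P)+8$. So $G'$ or $G''$ satisfies (ii).

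Finally, blow up a general point of each exceptional component. This leaves $\tau$ unchanged. Each component now contains a line of a new exceptional $\mathbb P^{n-1}$, on which $c_1$ has degree $n-1$. This gives (i). ∎

**The construction.** Using charts, perform this modification at $m=2b_3(M)+1$ points of $M$, and call the result $Y$. Then

$$H^2(Y)=H^2(M)\oplus\Lambda,\qquad H^3(Y)=H^3(M)\oplus H',$$

where $\Lambda$ is spanned by the exceptional divisors and $H'\cong H^3(G)^m$. Both $\Lambda$ and $H'$ have zero product with $H^{>0}(M)$. Let $P_k$ now denote the sum of its $m$ copies. The invariant $\tau_0$ of the resulting forms on $H'$ satisfies $|\tau_0|\ge m$.

Consider curves cut on exceptional components by $n-2$ very ample divisors, and having nonzero degree against $c_1(Y)$. Their classes span $\Lambda^*$. Indeed, a class in $\Lambda$ vanishing on all of them is numerically trivial on every component, by (i) and the Hodge index theorem. It is then zero by the negativity lemma. Choose a basis $\gamma_1,\dots,\gamma_s$ of $\Lambda^*$ among these classes.

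Put $b=b_2(Y)+1$ and $N_a=a(b+3)$. Take $N_a$ general such curves of class $\gamma_a$, for each $a$. They are smooth and pairwise disjoint, since the components have dimension at least 3. Let $X$ be the blow-up of all these curves $C_i$, with exceptional classes $E_i$ spanning $W$. Extend the $\gamma_a$ by zero on $H^2(M)\oplus W$.

If $c_1(X)^n=0$, replace $M$ by its blow-up at one further point. This changes $c_1(X)^n$ by $-(n-1)^n$ and keeps $b_3(M)$. So we may assume $c_1(X)^n\ne0$ and $b_2(Y)\le b$.

**Lemma 4.2.** *Every automorphism of $H^*(X)$ preserves each line $\mathbb R\gamma_a\subset H^2(X)^*$.*

*Proof.* Let $e_i\in H^4(X)$ be the class of a fibre of $E_i\to C_i$. As $n\ge4$, the classes $e_i$ and $E_i^2$ are linearly independent modulo $H^4(Y)$. For $x=y+\sum a_iE_i$ and $u=z+\sum b_iE_i$,

$$xu=yz+\sum_i\Big(\big(a_i\,z\cdot C_i+b_i\,y\cdot C_i\big)e_i+a_ib_iE_i^2\Big).$$

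Let $K_x$ be the kernel of $u\mapsto xu$, and suppose $\operatorname{codim}K_x\le2$. Then $y\cdot C_i=0$ for all $i$, since otherwise at least three of the products $xE_i$ are independent. If $a_i\ne0$, it follows that $K_x=\{b_i=0,\ z\cdot C_i=0\}$ and that all other $a_j$ vanish.

For a line $\ell\subset H^2(X)^*$, let $\mu(\ell)$ be the dimension of the span of those $x$ with $\operatorname{codim}K_x\le2$ and $K_x\subset\ker\ell$. Each such $x$ lies either in $H^2(Y)$, or in $H^2(Y)+\mathbb RE_i$ for an index $i$ with $\ell\subset\langle b_i,C_i\rangle$.

Two of the planes $\langle b_i,C_i\rangle$ meet in $\mathbb R\gamma_a$ if both curves have class $\gamma_a$, and in zero otherwise. Therefore

$$N_a\le\mu(\mathbb R\gamma_a)\le N_a+b,$$

while $\mu(\ell)\le b+1$ for every other line. These ranges are disjoint, and $\mu$ is invariant under automorphisms. ∎

*Proof of Theorem 1.2.* Suppose that an automorphism $\varphi$ sends $c_1=c_1(X)$ to $-c_1$. Since $c_1^n\ne0$, it acts on $H^{2n}(X)$ by $(-1)^n$. Hence

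$$\tau(X,\varphi P)=(-1)^n\tau(X,P).\tag{4}$$

Since $\gamma_a(c_1)\ne0$, Lemma 4.2 gives $\gamma_a\circ\varphi=-\gamma_a$. So $\varphi(u)+u\in H^2(M)\oplus W$ for $u\in\Lambda$. Consequently

$$\varphi(P_k)=(-1)^{n-3}P_k+P_k'+P_k'',$$

where $P_k'\in H^{2n-6}(M)$ and $P_k''$ lies in the ideal generated by the $E_i$.

In the decomposition $H^3(X)=H^3(M)\oplus H'\oplus\bigoplus_iH^1(C_i)$, products between different summands vanish. We examine the summands in turn.

- On $H^1(C_i)$, every form $\int\alpha\beta Q$ with $Q\in H^{2n-6}(X)$ is a multiple of the intersection form of $C_i$. These summands contribute nothing to $\tau$.
- On $H'$, the classes $P_k'$ and $P_k''$ give zero forms.
- On $H^3(M)$, the classes $P_k$ give zero forms.

Thus $\tau(X,P)=\tau_0$, while $\tau(X,\varphi P)=(-1)^{n-3}\tau_0+\delta$ with $|\delta|\le4b_3(M)$. By (4), $2|\tau_0|\le4b_3(M)$. This contradicts $|\tau_0|\ge m$. ∎

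A deformation equivalence between $X$ and $\bar X$ would give a diffeomorphism reversing $c_1$. So Theorem 1.1 follows for $n\ge4$.

## 5. Applications

**A. Prescribed invariants.** Blow-ups preserve the fundamental group, the plurigenera and the field of meromorphic functions. Every finitely presented group is the fundamental group of a compact complex threefold [T]. Applying Theorem 1.1 to $\mathbb P^n$, and to products of these threefolds with $\mathbb P^{n-3}$, we obtain the following.

**Corollary 5.1.** *Manifolds that cannot be deformed to their conjugates exist among rational projective manifolds in each dimension $n\ge3$. In each dimension $n\ge4$ they exist with any finitely presented fundamental group.*

**B. The Dif = Def problem.** A blow-up $X$ of $\mathbb P^3$ is simply connected with torsion-free homology. Such oriented 6-manifolds are classified by $b_3$ together with $H^2$, its cubic form, $w_2$ and $p_1$, and isomorphisms of these data are induced by diffeomorphisms [W, J, Z].

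The map $-1$ on $H^2$ identifies the data of $X$ and $\bar X$. So some diffeomorphism $X\to\bar X$ preserves the complex orientation and the first Chern class. This shows that Theorem 1.2 fails for $n=3$. Combined with Proposition 3.5, it gives conjugate rational threefolds that are diffeomorphic in this sense but not deformation equivalent.

**C. Symplectic structures.** Let $M$ be Kähler of dimension $n\ge4$. The manifold $X$ of Theorem 1.2 is then Kähler. For any Kähler form $\omega$ on $X$, the forms $\omega$ and $-\omega$ have opposite first Chern classes. They are therefore inequivalent under symplectic deformations and diffeomorphisms.

## Appendix. Extension of line bundles

Bounding volumes of divisors with Gauduchon metrics is the method of [P1, P2]. A closely related argument with a finite-order pole appears in [L]. We prove the case needed above, using two standard facts.

- Near any fibre of a family of threefolds there are Hermitian forms $\omega_t$, smooth in $t$, with $\partial\bar\partial\,\omega_t^2=0$ (Gauduchon's theorem with parameters; see [P1]).
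- Compact cycles of a given dimension in the fibres form a complex space over the base, on which the homology class is locally constant. Cycles of bounded volume lying in a compact set form a relatively compact subset (Barlet and Bishop; see [B, P1]).

**Lemma A.** *Let $\pi:\mathcal Z\to\Delta$ be a family of threefolds, and let $c\in H^2(\mathcal Z;\mathbb Z)$ be the class of a line bundle over $\Delta\setminus\{0\}$. Suppose that for $t\ne0$ the fibre $Z_t$ has $H^1(Z_t,\mathcal O)=0$ and contains an effective divisor $D_t$ of class $c$. Then $c$ is the class of a line bundle on $\mathcal Z$.*

*Proof.* The image of $c$ in $H^2(\mathcal Z,\mathcal O)=H^0(\Delta,R^2\pi_*\mathcal O)$ is supported at $0$, so some power $t^k$ kills it. We must show that this image vanishes, and we may shrink $\Delta$.

Let $\alpha$ be a closed real form representing $c$. Then $t^k\alpha^{0,2}=\bar\partial\gamma$ for a smooth $(0,1)$-form $\gamma$ on $\mathcal Z$. For $t\ne0$, the form $\alpha-2\operatorname{Re}(t^{-k}d\gamma)$ on $Z_t$ is closed, has type $(1,1)$ and represents $c$. Since $H^1(Z_t,\mathcal O)=0$, it differs from the current $[D_t]$ by a $\partial\bar\partial$-exact current. Hence

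$$\int_{D_t}\omega_t^2=a(t)-2\operatorname{Re}\big(t^{-k}g(t)\big),\qquad a(t)=\int_{Z_t}\alpha\wedge\omega_t^2,\quad g(t)=\int_{Z_t}d\gamma\wedge\omega_t^2 .$$

The functions $a$ and $g$ are smooth on $\Delta$. Write $g(t)=\sum_{p+q<k}g_{pq}t^p\bar t^{\,q}+O(|t|^k)$. For $p<k$, the function $t^{p-k}\bar t^{\,q}$ has mean zero on every circle $|t|=r$. So the mean volume over these circles stays bounded as $r\to0$.

We can therefore choose $t_\nu\to0$ such that the $D_{t_\nu}$ have bounded volume, and then converge in the cycle space. Some local irreducible component of that space at the limit contains infinitely many of them. So there is a holomorphic disc $\Delta'$ through the limit whose map to $\Delta$ is nonconstant, and hence finite after shrinking.

The corresponding cycles sweep out a divisor of class $c$ on the manifold $\mathcal Z'=\mathcal Z\times_\Delta\Delta'$. Thus $c$ has zero image in $H^2(\mathcal Z',\mathcal O)$. The trace map shows that $H^2(\mathcal Z,\mathcal O)\to H^2(\mathcal Z',\mathcal O)$ is injective, which completes the proof. ∎
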